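\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\def\E{{\mathbb E}}
\def\P{{\mathbb P}}
\def\Z{{\mathbb Z}}

\begin{document}

\title[Informational distances from the Poisson law]
{Informational distances in the Poisson approximation:
a short proof of the two-sided bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{Primary 60E, 60F}
\keywords{$\chi^2$-divergence, relative entropy, Poisson approximation,
Stein--Chen method}

\begin{abstract}
Bobkov, Chistyakov and G\"otze determined, up to constant factors, the
relative entropy, the $\chi^2$-distance and the Tsallis distances between
an arbitrary sum of independent Bernoulli random variables and the Poisson
law with the same mean. We give a short elementary proof of their bounds,
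which uses no complex or Fourier analysis and no orthogonal expansions.
For the first two distances it yields the constants $1/54$ and $25$.
\end{abstract}

\maketitle

\section{\bf Introduction}

\noindent
Consider independent Bernoulli random variables $X_1,\dots,X_n$ with
$\P\{X_j=1\}=p_j=1-q_j$, and their sum $W$. Put
$$
\lambda=\sum_{j=1}^n p_j,\qquad \lambda_2=\sum_{j=1}^n p_j^2,\qquad
\theta=\frac{\lambda_2}{\lambda},\qquad
\sigma^2={\rm Var}(W)=\lambda-\lambda_2 .
$$
Any values $p_j\in[0,1]$ with $\lambda>0$ are allowed, so that
$0<\theta\le1$. We compare $W$ with a Poisson random variable $Z$ of mean
$\lambda$, writing
$$
w_k=\P\{W=k\},\qquad v_k=\P\{Z=k\}=\frac{\lambda^k}{k!}\,e^{-\lambda},
\qquad r(k)=\frac{w_k}{v_k}\qquad(k\ge0).
$$
The relative entropy and the Tsallis distance of order $\alpha>1$ are
$$
D=\E\log r(W),\qquad
T_\alpha=\frac{\E\,r(Z)^\alpha-1}{\alpha-1}
=\frac{\E\,r(W)^{\alpha-1}-1}{\alpha-1},
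$$
and $T_2=\chi^2=\E\,(r(Z)-1)^2$ is the Pearson distance. All of them are
finite, since $W$ is bounded.

In total variation, the error of the Poisson approximation has the order
$\theta\min(1,\lambda)$, by a theorem of Barbour and Hall \cite{B-H}.
For the informational distances, the estimates
\begin{equation}\label{known}
D\ge\frac{\theta^2}{4},\qquad
\chi^2\le 2\,(\sqrt e-1)^2\,\frac{\theta^2}{(1-\theta)^3}
\end{equation}
are due, respectively, to Harremo\"es, Johnson and Kontoyiannis
\cite{H-J-K} and to Zacharovas and Hwang \cite{Z-H}. Later Zacharovas
\cite{Z} found a quick derivation of comparable upper bounds by the
Stein--Chen method. As $D\le\chi^2$, the inequalities \eqref{known} give the
order of both distances when $\theta$ stays away from 1. The answer for all
values of the parameters was found by Bobkov, Chistyakov and G\"otze
\cite{B-C-G1,B-C-G2}. It involves the factor
$$
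F=\frac{\max(1,\lambda)}{\max(1,\lambda-\lambda_2)}\ \ge\ 1 .
$$
The purpose of this note is to give a simple proof of their two theorems,
which we state with the constants obtained below.

\begin{theorem}\label{T1}
For all $p_1,\dots,p_n$,
\begin{align}
\frac1{42}\,\theta^2\,(1+\log F)\ &\le\ D\ \le\ 25\,\theta^2\,(1+\log F),
\label{mainD}\\
\frac1{54}\,\theta^2\sqrt F\ &\le\ \chi^2\ \le\ 25\,\theta^2\sqrt F .
\label{mainchi}
\end{align}
\end{theorem}

For comparison, the constants given in \cite{B-C-G2} are $10^{-8}$ and
$5.6\cdot10^7$.

\begin{theorem}\label{T2}
For every $\alpha>1$ there is a constant $C_\alpha$, depending on $\alpha$
only, such that
\begin{equation}\label{mainT}
\frac{1}{6^{\alpha-1}(\alpha+7)}\ \theta^2F^{\frac{\alpha-1}2}\ \le\
T_\alpha\ \le\ C_\alpha\,\theta^2F^{\frac{\alpha-1}2}.
\end{equation}
Moreover, $T_\alpha\le C_\alpha\,\chi^2$ if $\theta\le\frac12$.
\end{theorem}

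The role of $F$ is explained by the following chain of inequalities, whose
outer parts are proved in Sections 3 and 5:
\begin{equation}\label{chain}
\frac16\sqrt F\ \le\ e^{D}\ \le\ \max_{k\ge0}\,r(k)\ \le\ 3e\sqrt F .
\end{equation}
In particular, every R\'enyi divergence of order $\alpha\in[1,\infty]$,
including $D$, differs from $\frac12\log F$ by at most $\log(3e)$.

The proof in \cite{B-C-G2} rests on local estimates for $w_k$. Upper
estimates come from contour integrals, and lower estimates from a saddle
point analysis, with an additional convolution argument for small variances.
For Theorem \ref{T2}, the non-uniform bounds on $w_k-v_k$ from
\cite{B-C-G1} are needed as well. Here all this is replaced by two
observations. First, the ratio $r$ attains its maximum at one of three
integers next to $\lambda$, where a bound on the largest atom of $W$ is
sufficient. By the Stein equation, $\chi^2$ is at most $\theta^2$ times
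a maximum of this kind. Second, the lower bounds require nothing about $W$
except its mean and variance, and they follow by testing $D$ on two
quadratic functions.

Several ingredients have earlier sources. The identities of Section 2 are
the standard ones of the Stein--Chen method \cite{C,B-H}. The $L^2$ argument
of Section 4 is a version of the approach of Zacharovas \cite{Z}, anticipated
in \cite{Z-H}; what we add is the uniform bound on $r$, which makes it sharp
for all $\theta$. The maximum of $r$ was studied by D\"umbgen and Wellner
\cite{D-W}, who proved that it does not exceed $(1-\max_jp_j)^{-1}$ and
is attained at some $k\le\lceil\lambda\rceil$. A bound $r(k)\le C\sqrt F$
for $\lambda/4\le k\le4\lambda$ is contained in \cite[(4.5)]{B-C-G2}.
The use of the second Charlier polynomial in Section 5 comes from
\cite{H-J-K}. None of these results is assumed below. Apart from the
inequalities of Jensen and Cauchy, we only use Stirling's bound
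$m!\le e\,m^{m+1/2}e^{-m}$ for $m\ge1$. The plan is the following:

\vskip2mm
1. \ Introduction

2. \ General identities and bounds on atoms

3. \ Upper bound on the ratio of probabilities

4. \ Upper bound on $\chi^2$

5. \ Lower bounds on $D$

6. \ Proof of Theorems \ref{T1} and \ref{T2}

\section{\bf General Identities and Bounds on Atoms}

\noindent
Write $W_j=W-X_j$ and $\Delta f(k)=f(k+1)-f(k)$. Since $X_j$ is independent
of $W_j$, for any function $f$ on $\Z$ we have
$$
\E\,X_jf(W)=p_j\,\E f(W_j+1),\qquad
\E f(W)=q_j\,\E f(W_j)+p_j\,\E f(W_j+1).
$$
Applying the second equality to $f$ and to $f(\cdot+1)$, and summing over
$j$, we get
\begin{align}
\E\,(W-\lambda)f(W)&=\sum_j p_jq_j\,\E\,\Delta f(W_j),\label{cov}\\
\E\,\big[\lambda f(W+1)-Wf(W)\big]&=\sum_j p_j^2\,\E\,\Delta f(W_j+1).
\label{stein}
\end{align}
For the Poisson law, the relation $kv_k=\lambda v_{k-1}$ gives
\begin{equation}\label{poi}
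\E\,Zf(Z)=\lambda\,\E f(Z+1)
\end{equation}
for all $f$ of at most polynomial growth.

The next bounds are well known; see \cite{B-C-V} for the best constant.

\begin{lemma}\label{atoms}
For all $k\ge0$,
$$
w_k\le\frac1{\max(1,\sigma)},\qquad v_k\le\frac1{\max(1,\sqrt\lambda)} .
$$
\end{lemma}

\begin{proof}
Let $f(x)={\rm sign}(x-k)$, so that $|f|\le1$ and $\Delta f$ is the
indicator of $\{k-1,k\}$. The event $W=k$ implies $W_j\in\{k-1,k\}$.
Hence, by \eqref{cov} and \eqref{poi},
$$
\sigma\ge\E\,(W-\lambda)f(W)\ge\sigma^2w_k,\qquad
\sqrt\lambda\ge\E\,(Z-\lambda)f(Z)=\lambda\,\E\,\Delta f(Z)\ge\lambda v_k .
$$
It remains to recall that $w_k,v_k\le1$.
\end{proof}

\section{\bf Upper Bound on the Ratio of Probabilities}

\noindent
When $f$ is the indicator of a point $k\ge1$, \eqref{stein} becomes
\begin{equation}\label{rec}
kw_k-\lambda w_{k-1}=\sum_j p_j^2\,\big(\P\{W_j=k-1\}-\P\{W_j=k-2\}\big).
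\end{equation}
This identity locates the maximum of $w_k$, and then that of $r(k)$.
The first step is Darroch's rule for the mode \cite{D}. In it we allow
$\lambda=0$, and $k$ is any integer.

\begin{lemma}\label{mode}
We have $w_{k-1}\le w_k$ for $k\le\lambda$, and $w_{k+1}\le w_k$ for
$k\ge\lambda$.
\end{lemma}

\begin{proof}
We prove the first claim by induction on $n$. It is trivial for $k\le0$,
which covers the case $n=0$. If $1\le k\le\lambda$, then
$k-1\le\lambda-p_j=\E\,W_j$ for all $j$. By the induction hypothesis, the
right-hand side of \eqref{rec} is non-negative, and so
$kw_k\ge\lambda w_{k-1}\ge kw_{k-1}$. The second claim is the first one for
the Bernoulli sum $n-W$.
\end{proof}

\begin{proposition}\label{ratio}
For all $k\ge0$,
\begin{equation}\label{rbound}
w_k\le3e\sqrt F\,v_k .
\end{equation}
\end{proposition}

\begin{proof}
If $\lambda\le2$, it is enough to note that
$$
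w_k\le\sum_{j_1<\dots<j_k}p_{j_1}\cdots p_{j_k}\le\frac{\lambda^k}{k!}
\le e^2v_k .
$$
Let $\lambda>2$ and $m=\lfloor\lambda\rfloor$. The left-hand side of
\eqref{rec} equals $kv_k\,(r(k)-r(k-1))$. By Lemma \ref{mode} applied to
each $W_j$, the right-hand side is non-negative for $k\le\lambda$ and
non-positive for $k\ge\lambda+2$. Therefore $r$ attains its maximum at
$m$, $m+1$ or $m+2$. Since the function $t^{m+2}e^{-t}$ increases on
$[m,m+2]$ and $m\ge2$, Stirling's bound gives
$$
v_m\ge v_{m+1}\ge v_{m+2}\ge
\frac{m^2}{(m+1)(m+2)}\cdot\frac{m^me^{-m}}{m!}\ge\frac1{3e\sqrt\lambda}.
$$
By Lemma \ref{atoms}, at these three points
$r(k)\le3e\sqrt\lambda/\max(1,\sigma)=3e\sqrt F$.
\end{proof}

\section{\bf Upper Bound on $\chi^2$}

\noindent
Let us apply \eqref{rbound} to $W_j$. Its mean $\mu=\lambda-p_j$ lies in
$[\lambda-1,\lambda]$, so $e^{-\mu}\mu^k/k!\le e\,v_k$. Its variance is at
least $\sigma^2-\frac14$, so its factor $F$ is at most $\frac54$ times that
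of $W$. As $3e^2\sqrt{5/4}<25$, we obtain
\begin{equation}\label{loo}
\P\{W_j=k\}\le K v_k,\qquad K=25\sqrt F,
\end{equation}
for all $j$ and $k$. (If $\mu=0$, then $W_j=0$ and $v_0\ge1/e$, so
\eqref{loo} is obvious.)

\begin{proposition}\label{chi}
We have $\chi^2\le25\,\theta^2\sqrt F$.
\end{proposition}

\begin{proof}
Define $f(0)=0$ and $\lambda v_kf(k+1)=\sum_{i\le k}(w_i-v_i)$ for $k\ge0$.
This function solves the Stein equation
$$
\lambda f(k+1)-kf(k)=r(k)-1,\qquad k\ge0 .
$$
It is bounded, because
$\lambda\,|f(k+1)|=\sum_{i>k}v_i/v_k\le e^\lambda$ for $k\ge n$.

We compute $\chi^2$ in two ways. By \eqref{poi},
\begin{align*}
\E\,Zf(Z)f(Z+1)&=\lambda\,\E f(Z+1)f(Z+2),\\
\E\,Z^2f(Z)^2&=\lambda^2\,\E f(Z+2)^2+\lambda\,\E f(Z+1)^2 .
\end{align*}
Hence, expanding the square,
\begin{align}
\chi^2&=\E\,\big(\lambda f(Z+1)-Zf(Z)\big)^2\notag\\
&=\lambda^2\,\E\,\big(\Delta f(Z+1)\big)^2+\lambda\,\E f(Z+1)^2 .
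\label{iso}
\end{align}
On the other hand, by \eqref{stein},
\begin{equation}\label{second}
\chi^2=\E\,(r(W)-1)=\sum_jp_j^2\,\E\,\Delta f(W_j+1).
\end{equation}
Cauchy's inequality, \eqref{loo} and \eqref{iso} show that
$$
\big(\E\,\Delta f(W_j+1)\big)^2\le\E\,\big(\Delta f(W_j+1)\big)^2
\le K\,\E\,\big(\Delta f(Z+1)\big)^2\le\frac{K\chi^2}{\lambda^2}.
$$
Thus \eqref{second} gives $\chi^2\le\theta\sqrt{K\chi^2}$, that is,
$\chi^2\le K\theta^2$.
\end{proof}

\section{\bf Lower Bounds on $D$}

\noindent
For a function $h$ bounded from above, Jensen's inequality gives
$\E\,e^{h(Z)}\ge\E\,\big[e^{h(W)}/r(W)\big]\ge e^{\E\,h(W)-D}$.
This is the classical variational bound
\begin{equation}\label{var}
D\ge\E\,h(W)-\log\E\,e^{h(Z)} .
\end{equation}

\begin{proposition}\label{lower}
We have
\begin{equation}\label{low}
\theta^2\le8D,\qquad \sqrt F\le6\,e^{D}.
\end{equation}
\end{proposition}

\begin{proof}
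The polynomial $P(k)=(k-\lambda)^2-k$ satisfies
$$
\E\,P(W)=-\lambda_2,\qquad\E\,P(Z)=0,\qquad\E\,P(Z)^2=2\lambda^2,
$$
where the last equality follows from $\E\,(Z-\lambda)^3=\lambda$ and
$\E\,(Z-\lambda)^4=3\lambda^2+\lambda$. Also $P(k)\ge-2\lambda$ for all
integers $k\ge0$, since $P(0)=\lambda^2$ and
$P(k)+2\lambda=(k-1-\lambda)^2+(k-1)$. Hence the function
$h=-\frac{\theta}{4\lambda}\,P$ does not exceed $\frac12$. Using
$e^x\le1+x+x^2$ for $x\le1$, we get
$$
\E\,h(W)=\frac{\theta^2}4,\qquad\E\,e^{h(Z)}\le1+\frac{\theta^2}8 .
$$
By \eqref{var}, $D\ge\theta^2/8$.

Next take $h(k)=-(k-\lambda)^2/(2s^2)$ with $s=\max(1,\sigma)$, so that
$\E\,h(W)\ge-\frac12$. The sum of a non-negative unimodal function over the
integers is at most its maximum plus its integral. Therefore, by
Lemma \ref{atoms},
$$
\E\,e^{h(Z)}\le\frac{1+s\sqrt{2\pi}}{\max(1,\sqrt\lambda)}
\le\frac{1+\sqrt{2\pi}}{\sqrt F}.
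$$
Now \eqref{var} gives $\sqrt F\le\sqrt e\,(1+\sqrt{2\pi})\,e^D\le6\,e^D$.
\end{proof}

Together with Proposition \ref{ratio}, this proves \eqref{chain}.

\section{\bf Proof of Theorems \ref{T1} and \ref{T2}}

\noindent
By Jensen's inequality, for every $\alpha>1$,
\begin{equation}\label{jensen}
e^{(\alpha-1)D}\le\E\,r(W)^{\alpha-1}=1+(\alpha-1)\,T_\alpha,
\qquad\text{and so}\qquad D\le T_\alpha .
\end{equation}

\vskip2mm
{\bf Lower bounds.} The second inequality in \eqref{low} and \eqref{jensen}
give
$$
1+\log F\le5+2D,\qquad
F^{\frac{\alpha-1}2}\le6^{\alpha-1}\big(1+(\alpha-1)\,T_\alpha\big).
$$
Multiply both by $\theta^2$, and use $\theta^2\le1$ and
$\theta^2\le8D\le8T_\alpha$ on the right. The result is
$$
\theta^2\,(1+\log F)\le42\,D,\qquad
\theta^2F^{\frac{\alpha-1}2}\le6^{\alpha-1}(\alpha+7)\,T_\alpha .
$$
These are the lower bounds in \eqref{mainD} and \eqref{mainT}. The case
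$\alpha=2$ is the lower bound in \eqref{mainchi}.

\vskip2mm
{\bf Upper bounds.} The upper bound in \eqref{mainchi} is
Proposition \ref{chi}, so only $D$ and $T_\alpha$ remain.

If $\theta>\frac12$, then $1<4\theta^2$, and Proposition \ref{ratio} yields
\begin{align*}
D&\le\log\big(3e\sqrt F\big)\le12\,\theta^2\,(1+\log F),\\
(\alpha-1)\,T_\alpha&\le\big(3e\sqrt F\big)^{\alpha-1}
\le4\,(3e)^{\alpha-1}\,\theta^2F^{\frac{\alpha-1}2}.
\end{align*}

If $\theta\le\frac12$, then $\lambda\le2\sigma^2$, so $1\le F\le2$ and
$\sqrt F\le1+\log F$. Hence
$$
D\le\chi^2\le25\,\theta^2\,(1+\log F).
$$
In this case $r(k)\le3e\sqrt2<12$ for all $k$. The function
$$
\frac{x^\alpha-1-\alpha(x-1)}{(\alpha-1)(x-1)^2}
$$
extends continuously to $[0,12]$, where it is bounded by some $c_\alpha$.
Substituting $x=r(Z)$ and using $\E\,r(Z)=1$, we conclude that
$$
T_\alpha\le c_\alpha\,\chi^2\le36\,c_\alpha\,\theta^2
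\le36\,c_\alpha\,\theta^2F^{\frac{\alpha-1}2}.
$$
Both theorems are proved. \qed

\end{document}
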